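# The weights for which the Gagliardo seminorm describes real interpolation on an arbitrary domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drelichman identified the real interpolation space between weighted $L^1$ and $W^{1,1}$ on an arbitrary domain with a weighted Gagliardo space, when the weight is an $A_1$ weight times a power of the distance to the boundary. We give a necessary and sufficient condition for this identity, for all $1\le p<\infty$ and all weights. The identity holds exactly for $s$ in an open interval. The left endpoint is determined by the doubling dimension of the weight, and the right endpoint is a rate of compactness in Rellich's theorem. For $s\le 1-1/p$ the identity is equivalent to a dimension bound together with a Poincaré inequality. We also determine which intervals occur.

## 1. Introduction

### Setting

Let $\Omega\subsetneq\mathbb R^n$ be open and nonempty, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. A *weight* is any $w\in L^1_{\rm loc}(\Omega)$ with $w>0$ a.e. Put $d\mu=w\,dx$. We write $\langle g\rangle_A$ and $\langle g\rangle^\mu_A$ for the averages of $g$ over $A$ with respect to $dx$ and $\mu$. Functions are real valued.

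Fix $1\le p,q<\infty$ and $0<\tau<1$. Let $X=L^p(\mu)$, with norm $\|\cdot\|$, and let
$$Y=\{f\in W^{1,1}_{\rm loc}(\Omega):\ \|f\|_Y:=\|f\|+\|d\,\nabla f\|<\infty\}.$$
For $0<s<1$, the real interpolation space $(X,Y)_{s,q}$ is defined as usual from $K(f,t)=\inf_{h\in Y}(\|f-h\|+t\|h\|_Y)$. The weighted Gagliardo space $\widetilde W^{s,p}(w)$ has norm $\|f\|+[f]_s$, where
$$[f]_s^p=\int_\Omega\int_{|x-y|<\tau d(x)}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\;d(x)^{sp}\,w(x)\,dx .$$
We ask when
$$(X,Y)_{s,p}=\widetilde W^{s,p}(w).\tag{1.1}$$

We treat all $q$ at once. For $k\ge0$ put
$$t_k=2^{-k}\tau,\qquad B_k(x)=B(x,t_kd(x)),\qquad E_k(f)^p=\int_\Omega\langle|f-f(x)|^p\rangle_{B_k(x)}\,d\mu(x).$$
Let $\mathcal B^s_{p,q}(w)$ be the space with norm $\|f\|+\|(2^{ks}E_k(f))_{k\ge0}\|_{\ell^q}$. Summing a geometric series gives
$$[f]_s^p\approx\sum_{k\ge0}2^{ksp}E_k(f)^p,\tag{1.2}$$
with constants depending only on $n,p,\tau$. Thus $\mathcal B^s_{p,p}(w)=\widetilde W^{s,p}(w)$.

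### Previous results

Acosta, Drelichman and Durán [1] proved (1.1) for all $p$ when $w=d^\alpha$, $\alpha\ge0$. Drelichman [2] proved it for $p=1$ and $w=d^\alpha\omega$, with $\alpha\ge0$ and $\omega\in A_1$. Both proofs use the estimate $E_k(g)\lesssim\|g\|$. By Fubini's theorem this estimate forces a local $A_1$ condition, whatever $p$ is.

Gogatishvili, Koskela and Shanmugalingam [5] proved an interpolation theorem for doubling measures that support a Poincaré inequality. Their seminorm is different, since it uses $\mu$ in both variables.

For seminorms with the weight in one variable, Hu, Li, Yang and Yuan [6] proved on $\mathbb R^n$ the Gagliardo–Nirenberg inequality corresponding to (1.1). They assume $\omega\in A_p$ and use the index $p_\omega=\inf\{u:\omega\in A_u\}$. Their result covers all $s$ if $p_\omega=1$, and $s$ near $1$ if $n(p_\omega-1)<p$. Lorist and Wagenaar [8] proved two-weight embeddings on cubes, also under Muckenhoupt conditions.

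To my knowledge, no characterization of the weights satisfying (1.1) was known, even within $A_p$.

### New results

We say that an estimate holds *on small balls* if, for some $\kappa\in(0,1)$, it holds with a uniform constant for all $B=B(z,r)$ with $z\in\Omega$ and $r\le\kappa d(z)$. We decrease $\kappa$ freely, so that all dilates of $B$ that occur lie well inside $\Omega$.

The **doubling dimension** $D(w)$ is the infimum of those $D$ for which, on small balls,
$$\mu(B)\le C\varepsilon^{-D}\mu(\varepsilon B),\qquad 0<\varepsilon\le1.\tag{D}$$
We set $\inf\emptyset=\infty$. Lebesgue's differentiation theorem gives $D(w)\ge n$.

The **Rellich exponent** $\Theta_p(w)$ is the supremum of those $\theta\in(0,1]$ for which, on small balls,
$$\int_B\langle|f-f(x)|^p\rangle^\mu_{B(x,\varepsilon r)}\,d\mu(x)\le C\varepsilon^{\theta p}\int_{3B}\big(|f|^p+r^p|\nabla f|^p\big)\,d\mu\tag{R$_\theta$}$$
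for all $0<\varepsilon\le1$ and $f\in W^{1,1}_{\rm loc}(\Omega)$. We set $\sup\emptyset=0$.

The weight satisfies the **Poincaré inequality** if there is $\lambda\ge1$ such that, on small balls and for all $f\in W^{1,1}_{\rm loc}(\Omega)$,
$$\inf_{c\in\mathbb R}\int_B|f-c|^p\,d\mu\le Cr^p\int_{\lambda B}|\nabla f|^p\,d\mu.\tag{P}$$

**Theorem A.** *Let $w$ be any weight and $0<s<1$. Then $\mathcal B^s_{p,q}(w)\subset(X,Y)_{s,q}$. The two spaces coincide if and only if*
$$\frac{D(w)-n}{p}<s<\Theta_p(w),\tag{1.3}$$
*and then their norms are equivalent. In particular, (1.1) is equivalent to (1.3).*

Let $I_p(w)$ be the possibly empty interval (1.3). It does not depend on $q$ or $\tau$.

**Theorem B.**

*(i) If $D(w)<\infty$ and (P) holds, then $\Theta_p(w)=1$.*

*(ii) If $D(w)<n+p-1$ and $I_p(w)\neq\emptyset$, then (P) holds.*

*Consequently, for $0<s\le1-1/p$, identity (1.1) holds if and only if $D(w)<n+sp$ and (P) holds.*

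**Corollary C.** *Let $w=d^\alpha\omega$ with $\alpha\in\mathbb R$ and $\omega\in A_p$. Then (1.1) holds if and only if $D(\omega|_\Omega)<n+sp$.*

An $A_u$ weight has $D\le nu$. So for $\omega\in A_1$ the identity holds for all $p$, $s$ and $\alpha$, which contains the results of [1] and [2].

**Theorem D.**

*(i) If $\Omega$ meets $\{x_1=0\}$ and $w=|x_1|^\gamma$ with $\gamma>-1$, then (1.1) holds if and only if $\gamma<sp$.*

*(ii) Let $n\ge2$. As $\Omega$ and $w$ vary, the nonempty intervals $I_p(w)$ are exactly*
$$(a,1)\ \text{ with }\ 0\le a<1,\qquad\text{and}\qquad(a,b)\ \text{ with }\ 1-\tfrac1p\le a<b<1.$$
*Moreover, some weight with $I_p(w)=(1-\frac1p,1)$ fails (P). Hence the thresholds in Theorem B are sharp.*

Thus $A_p$ is not sufficient for (1.1) when $p>1$. In the case $p=1$ of [2], neither $A_1$ nor (P) is necessary, and every open subinterval of $(0,1)$ occurs. The index $\Theta_p$ is defined by a first-order inequality on balls, as (P) is, rather than by averages of $w$. Theorem D shows that it can neither be omitted nor replaced by (P).

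Unless stated otherwise, implicit constants may depend on the weight and on fixed parameters, but not on functions, points or scales. We use the notation
$$M_k(f)^p=\int_\Omega\langle|f-f(x)|^p\rangle^\mu_{B_k(x)}\,d\mu(x),\qquad J_m(f)=\|f\|+t_m\|d\,\nabla f\|.$$

## 2. Results valid for every weight

**Lemma 2.1.** *If $E_k(f)<\infty$, there is a locally Lipschitz function $S_kf$ such that, with $C=C(n)$,*
$$\|f-S_kf\|+t_k\|d\,\nabla S_kf\|\le CE_k(f),\tag{2.1}$$
$$M_j(S_kf)\le C2^{k-j}E_k(f)\qquad(j\ge k+2).\tag{2.2}$$

*Proof.* The function $e(x)=\langle|f-f(x)|^p\rangle_{B_k(x)}^{1/p}$ is finite a.e., so $f\in L^1_{\rm loc}(\Omega)$. Take $\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and put
$$F(x,\rho)=\rho^{-n}\int\varphi\Big(\frac{x-y}\rho\Big)f(y)\,dy,\qquad S_kf(x)=F\big(x,\tfrac12t_kd(x)\big).$$
The function $F$ is smooth for $0<\rho<d(x)$. For every constant $c$,
$$|F(x,\rho)-c|+\rho|\nabla_{x,\rho}F(x,\rho)|\le C\langle|f-c|\rangle_{B(x,\rho)}.$$
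If $x'\in B_{k+2}(x)$, then $B(x',\frac12t_kd(x'))$ lies in $B_k(x)$ and has comparable radius. Take $c=f(x)$ and use that $d$ is $1$-Lipschitz. This gives
$$|S_kf(x)-f(x)|\le Ce(x),\qquad \operatorname{Lip}\big(S_kf;B_{k+2}(x)\big)\le \frac{Ce(x)}{t_kd(x)}.$$
Both estimates follow, since $\|e\|=E_k(f)$. ∎

Since $\min(1,t)\|f\|\le K(f,t)\le\|f\|$, we have
$$\|f\|_{(X,Y)_{s,q}}\approx\|(2^{ks}K(f,t_k))_{k\ge0}\|_{\ell^q}.\tag{2.3}$$
By (2.1), $K(f,t_k)\lesssim E_k(f)+t_k\|f\|$. This proves the continuous inclusion $\mathcal B^s_{p,q}(w)\subset(X,Y)_{s,q}$.

The lemma also improves the passage from gradient to fractional Poincaré inequalities in [2, Theorem 4.1]. That result assumes $p=1$ and $\omega\in A_1$, and its constant is of order $(1-s)/s$. We follow the summation argument attributed there to Ó. Domínguez.

**Corollary 2.2.** *Let $w$ be any weight such that $\inf_c\|h-c\|\le P\|d\,\nabla h\|$ for all locally Lipschitz $h\in Y$. Then, for all $f\in X$ and $0<s<1$,*
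$$\inf_c\|f-c\|^p\le C(n,p,\tau)(1+P)^p\,(1-s)\,[f]_s^p .$$

*Proof.* By (2.1), $\inf_c\|f-c\|\le C(1+P)2^kE_k(f)$ for every $k$. Raise this to the power $p$, multiply by $2^{-k(1-s)p}$, sum over $k$, and use (1.2). ∎

## 3. Doubling weights

Throughout this section, $D(w)<\infty$.

**Lemma 3.1.** *For $D>D(w)$, estimate (D) holds whenever $r\le\tau d(z)$. If $y\in B_k(x)$, then $d(x)\approx d(y)$ and $\mu(B_k(x))\approx\mu(B_k(y))$. Also,*
$$\mu\{x:y\in B_k(x)\}\lesssim\mu(B_k(y)).$$

*Proof.* Let $\kappa$ be as in (D). Fix $0<t\le\tau$ and $y\in\Omega$, and put
$$U=\{x\in\Omega:|x-y|<t\max(d(x),d(y))\},\qquad \rho=\tfrac12\kappa(1-\tau)t\,d(y).$$
For $x\in U$ we have $d\ge(1-\tau)\max(d(x),d(y))$ on the segment $[x,y]$. Hence $|x-y|\lesssim\rho$, and (D) applies to balls of radius $2\rho$ centred on the segment. A chain of boundedly many such balls gives $\mu(B(x,\rho))\approx\mu(B(y,\rho))$.

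Boundedly many balls $B(x,\rho)$ with $x\in U$ cover $U$. So, for every $x\in U$,
$$\mu(B(y,td(y)))\le\mu(U)\lesssim\mu(B(y,\rho))\lesssim\mu(B(x,\rho))\le\mu(B(x,td(x))).$$
The relation $x\in U$ is symmetric in $x$ and $y$, and all the assertions follow. ∎

By Lemma 3.1 and Fubini's theorem,
$$M_k(f)\lesssim\|f\|.\tag{3.1}$$

We will use the following **localization**. Given $B=B(z,r)$ with $r\le\tau d(z)/8$, choose $m$ with $4r\le t_md(z)<8r$. Let $\zeta$ be a Lipschitz cutoff equal to $1$ on $2B$, vanishing outside $3B$, with $|\nabla\zeta|\le1/r$. Then
$$J_m(\zeta f)^p\lesssim\int_{3B}(|f|^p+r^p|\nabla f|^p)\,d\mu.\tag{3.2}$$

**Lemma 3.2.** *Condition (R$_\theta$) is equivalent to*
$$M_k(f)\lesssim2^{-(k-m)\theta}J_m(f)\qquad(f\in Y,\ k\ge m\ge0).\tag{G$_\theta$}$$
*Moreover, (P) implies (G$_1$). In particular, Theorem B(i) holds.*

*Proof.* Assume (G$_\theta$). Given $B$ and $\varepsilon$, take $m$ and $\zeta$ as above, and $k\ge m$ with $4\varepsilon r\le t_kd(z)<8\varepsilon r$. For $x\in B$, the ball $B(x,\varepsilon r)$ lies in $2B\cap B_k(x)$, and its measure is comparable to $\mu(B_k(x))$. So the left side of (R$_\theta$) is at most $CM_k(\zeta f)^p$. Now (G$_\theta$) and (3.2) give (R$_\theta$).

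For the other implications we use a covering. Given $0<u\le1/4$, take a maximal disjoint family of balls $B(z_i,ud(z_i)/3)$. The balls $B^i=B(z_i,r_i)$, with $r_i=ud(z_i)$, cover $\Omega$. If $\Lambda u\le1/2$, then $d\approx d(z_i)$ on $\Lambda B^i$, and the balls $\Lambda B^i$ have overlap at most $C(n,\Lambda)$.

Assume (R$_\theta$), with $\kappa\le\tau/6$. Put $u=\kappa t_m$ and $\varepsilon=2^{1+m-k}/\kappa$. If $\varepsilon>1$, use (3.1). Otherwise, for $x\in B^i$ we have $B_k(x)\subset B(x,\varepsilon r_i)$, with comparable measures. Summing (R$_\theta$) over the balls $B^i$ gives (G$_\theta$).

Assume (P). For $k$ larger than a fixed constant, take $u=t_k$. For $x\in B^i$ we have $B_k(x)\subset3B^i$, with comparable measures. Hence
$$M_k(f)^p\lesssim\sum_i\inf_c\int_{3B^i}|f-c|^p\,d\mu\lesssim t_k^p\|d\,\nabla f\|^p\le 2^{(m-k)p}J_m(f)^p.$$
For the remaining $k$, use (3.1). ∎

The next lemma replaces the estimate $E_k(g)\lesssim\|g\|$.

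**Lemma 3.3.** *Suppose $D(w)<n+ap$, and set $M_{-2}(f)=M_{-1}(f)=\|f\|$. Then, for $f\in X$,*
$$E_k(f)\lesssim\sum_{j\ge k}2^{(j-k)a}M_{j-2}(f).$$

*Proof.* Put $A_jg(y)=\langle g\rangle^\mu_{B_j(y)}$. For $g\ge0$ and $j\ge k$, Lemma 3.1 and Fubini's theorem give
$$\begin{aligned}\int_\Omega\langle A_jg\rangle_{B_k(x)}\,d\mu(x)&\lesssim\int_\Omega A_jg(y)\frac{\mu(B_k(y))}{|B_k(y)|}\,dy\\&\lesssim2^{(j-k)ap}\int_\Omega\frac1{|B_j(y)|}\int_{B_j(y)}g\,d\mu\,dy\\&\lesssim2^{(j-k)ap}\int_\Omega g\,d\mu.\end{aligned}\tag{3.3}$$

Let $g_0=g_1=|f|^p$, and let $g_j(z)=\langle|f-f(z)|^p\rangle^\mu_{B_{j-2}(z)}$ for $j\ge2$. Then $\int g_j\,d\mu=M_{j-2}(f)^p$.

Suppose $j\ge2$, and that $z\in B_j(y)$ or $y\in B_j(z)$. Then $B_j(y)\subset B_{j-2}(z)$, with comparable measures, so $|f(z)-A_jf(y)|^p\lesssim g_j(z)$. It follows that
$$|A_jf(y)-A_{j+1}f(y)|^p\lesssim A_jg_j(y),$$
$$|f(x)-A_kf(y)|^p\lesssim g_k(x)+A_kg_k(y)\qquad(y\in B_k(x)).$$
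For the indices $0$ and $1$, these two estimates follow from Jensen's inequality and doubling.

Since $w>0$ a.e., we have $A_jf(y)\to f(y)$ for Lebesgue-a.e. $y$. Thus
$$f(x)-f(y)=\big(f(x)-A_kf(y)\big)+\sum_{j\ge k}\big(A_jf(y)-A_{j+1}f(y)\big).$$
Take the $L^p$ norm with respect to $|B_k(x)|^{-1}\mathbf 1_{B_k(x)}(y)\,dy\,d\mu(x)$, and apply Minkowski's inequality and (3.3). ∎

## 4. Proof of Theorem A

### Sufficiency

Assume (1.3). Choose $a$ and $\theta$ with $(D(w)-n)/p<a<s<\theta$ such that (R$_\theta$) holds.

Let $f\in(X,Y)_{s,q}$. For $j\ge0$ choose $h_j\in Y$ with $\|f-h_j\|+t_j\|h_j\|_Y\le2K(f,t_j)$, and put $h_{-1}=0$. Then $J_j(h_j-h_{j-1})\lesssim K(f,t_j)$. Write
$$f=(f-h_k)+\sum_{j=0}^k(h_j-h_{j-1}).$$
By (3.1) and (G$_\theta$),
$$M_k(f)\lesssim\sum_{j=0}^k2^{-(k-j)\theta}K(f,t_j).$$
Combine this with Lemma 3.3. Since $a<s<\theta$, Young's inequality for sequences gives
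$$\|(2^{ks}E_k(f))\|_{\ell^q}\lesssim\|f\|+\|(2^{ks}M_k(f))\|_{\ell^q}\lesssim\|(2^{ks}K(f,t_k))\|_{\ell^q}.$$
Together with Section 2, this proves that the spaces coincide, with equivalent norms.

### Necessity

Assume that the two spaces coincide as sets. Both embed continuously in $X$, and both are complete. For $\mathcal B^s_{p,q}(w)$, completeness follows from Fatou's lemma. For $(X,Y)_{s,q}$ it follows from (2.3), because each $K(\cdot,t_k)$ is an equivalent norm on $X$; completeness of $Y$ is not needed. By the closed graph theorem, the two norms are equivalent.

For $f\in Y$ we have $K(f,t_k)\le\min(1,2^{m-k})J_m(f)$. Therefore
$$\|(2^{ks}E_k(f))_{k\ge0}\|_{\ell^q}\le C_0\,2^{ms}J_m(f)\qquad(f\in Y,\ m\ge0).\tag{4.1}$$
We deduce both strict inequalities in (1.3) from (4.1).

**Step 1: $D(w)<n+sp$.** Fix $z\in\Omega$, and put
$$r_k=t_kd(z)/4,\qquad\mu_k=\mu(B(z,r_k)),\qquad b_k=2^{k(s+n/p)}\mu_k^{1/p}.$$
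For $f(x)=(1-|x-z|/r_m)_+$ we have $J_m(f)\lesssim\mu_m^{1/p}$.

Let $k\le m$ and $x\in B(z,r_k)\setminus B(z,r_m)$. Then $f(x)=0$. The ball $B_k(x)$ has radius between $3r_k$ and $5r_k$, so it contains $B(z,r_m)$. Hence $E_k(f)^p\gtrsim2^{(k-m)n}(\mu_k-\mu_m)$, which gives
$$b_k\lesssim2^{mn/p}\,2^{ks}E_k(f)+2^{(k-m)(s+n/p)}b_m.$$
By (4.1),
$$\Sigma_m:=\sum_{k=0}^mb_k^q\le C_1b_m^q,$$
with $C_1>1$ independent of $z$ and $m$. Thus $\Sigma_{m-1}\le(1-1/C_1)\Sigma_m$, and so
$$b_k^q\le C_1(1-1/C_1)^{m-k}b_m^q\qquad(k\le m).$$
This says that $\mu_k\lesssim2^{(m-k)(n+sp-\eta)}\mu_m$ for some $\eta>0$. Hence $D(w)\le n+sp-\eta$. In particular, Section 3 now applies.

**Step 2: $\Theta_p(w)>s$.** This is a self-improvement argument, in the spirit of Shneiberg's stability theorem in interpolation theory.

Let $N$ be a large integer. Given $f\in Y$ and $m\ge0$, (4.1) provides $m'\in\{m+N+1,\dots,m+2N\}$ with
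$$2^{m's}E_{m'}(f)\le C_0N^{-1/q}\,2^{ms}J_m(f).$$
Put $f'=f-S_{m'}f$. By (2.1), $f'\in Y$ and $J_{m'}(f')\le CE_{m'}(f)+2^{m-m'}J_m(f)$. Hence
$$2^{m's}J_{m'}(f')\le\big(CC_0N^{-1/q}+2^{-N(1-s)}\big)\,2^{ms}J_m(f).$$
Fix $N$ so that the bracket is at most $1/2$. Fix $\theta\in(s,1)$ with $\theta\le s+1/(2N)$. Then
$$J_{m'}(f')\le2^{-(m'-m)\theta}J_m(f).$$

Iterate this, starting from $f_0=f$ and $m_0=m$. We obtain integers $m_i$ with $N<m_{i+1}-m_i\le2N$, and functions $f_{i+1}=f_i-S_{m_{i+1}}f_i$, such that
$$E_{m_{i+1}}(f_i)\lesssim J_{m_i}(f_i)\le2^{-(m_i-m)\theta}J_m(f).$$

Let $k\ge m+2$, and let $l$ be the largest index with $m_l\le k-2$. Then $k-m_l\le2N+2$, and $f=f_l+\sum_{i<l}S_{m_{i+1}}f_i$. By (3.1) and (2.2),
$$M_k(f)\lesssim\Big(2^{-(m_l-m)\theta}+\sum_{i<l}2^{m_i-k}\,2^{-(m_i-m)\theta}\Big)J_m(f)\lesssim2^{-(k-m)\theta}J_m(f).$$
The last step uses $\theta<1$. For $k\in\{m,m+1\}$, use (3.1). Thus (G$_\theta$) holds, and Lemma 3.2 gives $\Theta_p(w)\ge\theta>s$. ∎

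## 5. Proofs of Theorem B(ii) and Corollary C

### Proof of Theorem B(ii)

Fix $D$ with $D(w)<D<n+p-1$. Since $D(w)\geq n$, we have $p>1$. As $I_p(w)\neq\emptyset$, estimate (4.1) holds for some $s$, and (R$_\theta$) holds for some $\theta>0$. All balls below are small.

**Step 1: two local inequalities.** For a ball $B$ of radius $r$, put
$$\mathcal N(v,B)=(\langle|v|^p\rangle^\mu_B)^{1/p}+r(\langle|\nabla v|^p\rangle^\mu_B)^{1/p}.$$
We claim that there is $\delta>0$ such that, for $v\in W^{1,1}_{\rm loc}(\Omega)$,
$$\langle|v|\rangle_B\lesssim\mathcal N(v,3B),\tag{5.1}$$
$$(\langle|v|^p\rangle^\mu_B)^{1/p}\le\tfrac12\mathcal N(v,3B)\quad\text{if}\quad\mu(3B\cap\{v\ne0\})\le\delta^p\mu(3B).\tag{5.2}$$

For (5.1), take $m$ and $\zeta$ as in (3.2). If $x\in B$, then $B\subset B_m(x)$, with comparable radii. By (4.1),
$$\mu(B)\langle|v|^p\rangle_B\lesssim E_m(\zeta v)^p+\|\zeta v\|^p\lesssim J_m(\zeta v)^p,$$
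and (3.2) gives (5.1).

For (5.2), note that doubling gives $\mu(B(x,\varepsilon r))\ge c_\varepsilon\mu(3B)$ for $x\in B$. If $\delta^p\le c_\varepsilon/2$, then $v$ vanishes on at least half of each such ball, in $\mu$-measure. The left side of (R$_\theta$) for $v$ is then at least $\frac12\int_B|v|^p\,d\mu$. Choosing first $\varepsilon$ and then $\delta$ small gives (5.2).

**Step 2: a pointwise estimate.** Fix $f\in W^{1,1}_{\rm loc}(\Omega)$. Given $x$ and $r$, put
$$U_j=B(x,3^{-j}r),\qquad g_j=3^{-j}r(\langle|\nabla f|^p\rangle^\mu_{U_j})^{1/p},\qquad\mathcal W(x)=\sum_{j\ge0}g_j.$$
Suppose $\mathcal W(x)<\infty$. We claim that every bounded $u\ge0$ in $W^{1,1}_{\rm loc}$ with $|\nabla u|\le|\nabla f|$ satisfies
$$\limsup_{j\to\infty}\,\langle u\rangle_{U_j}\le\delta^{-1}\Big(2(\langle u^p\rangle^\mu_{U_0})^{1/p}+\mathcal W(x)\Big).\tag{5.3}$$

We use the iteration of Kilpeläinen and Malý [7]. Put $\ell_0=0$ and
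$$e_j=\big(\langle(u-\ell_j)_+^p\rangle^\mu_{U_j}\big)^{1/p},\qquad\ell_{j+1}=\ell_j+e_j/\delta.$$
Chebyshev's inequality gives $\mu(U_j\cap\{u>\ell_{j+1}\})\le\delta^p\mu(U_j)$. So (5.2) applies to $v=(u-\ell_{j+1})_+$ on $B=U_{j+1}$, and gives $e_{j+1}\le\frac12(e_j+g_j)$. Hence $\sum_je_j\le2e_0+\mathcal W(x)$, and every $\ell_j$ is at most the right side of (5.3).

By (5.1) applied to $(u-\ell_j)_+$, we have $\langle u\rangle_{U_{j+1}}\le\ell_j+C(e_j+g_j)$. Since $e_j+g_j\to0$, (5.3) follows.

**Step 3: oscillation along lines.** Let $Q=Q(z,r)$ be the cube with centre $z$ and side $r$. Put $L=1+\sqrt n$, $B^*=B(z,Lr)$ and $G=r(\langle|\nabla f|^p\rangle^\mu_{B^*})^{1/p}$. We prove
$$\big\langle|f-\langle f\rangle_Q|\big\rangle_Q\lesssim G.\tag{5.4}$$

Assume $G<\infty$, and take the precise representative of $f$. We use two standard facts about $W^{1,1}_{\rm loc}$ [3, §§4.8, 4.9, 5.6]. First, $\mathcal H^{n-1}$-almost every point is a Lebesgue point of $f$. Second, $f$ is continuous along almost every line parallel to a coordinate axis.

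For $\sigma>0$, let $F_\sigma$ be the set of Lebesgue points $x\in Q$ with $\mathcal W(x)\le\delta\sigma/2$. For $x\in F_\sigma$, apply (5.3) to $u=(\sigma-|f-f(x)|)_+$. The left side equals $\sigma$, so $\langle u^p\rangle^\mu_{U_0}\ge(\delta\sigma/4)^p$. By doubling,
$$\mu\big(B^*\cap\{|f-f(x)|<\sigma\}\big)\ge c\,\mu(B^*),$$
with $c>0$ independent of $x$ and $\sigma$. Therefore a $2\sigma$-separated subset of $f(F_\sigma)$ has at most $1/c$ elements. So $f(F_\sigma)$ is covered by at most $1/c$ intervals of length $4\sigma$. By the intermediate value theorem, $f$ oscillates by at most $4\sigma/c$ on any segment contained in $F_\sigma$ along which it is continuous.

We now estimate the size of $Q\setminus F_\sigma$. Suppose that $x\in Q$ satisfies
$$r^p\int_{B(x,\rho)}|\nabla f|^p\,d\mu\le\eta\,\sigma^p(\rho/r)^{n-1}\mu(B^*)\qquad\text{for all }0<\rho\le r.\tag{5.5}$$
Since $\mu(U_j)\gtrsim3^{-jD}\mu(B^*)$, we get $g_j^p\lesssim\eta\,\sigma^p\,3^{-j(n+p-1-D)}$. Because $D<n+p-1$, a fixed small $\eta$ ensures $\mathcal W(x)\le\delta\sigma/2$.

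By Vitali's lemma, the points of $Q$ where (5.5) fails are covered by balls whose radii satisfy $\sum_i\rho_i^{n-1}\lesssim r^{n-1}(G/\sigma)^p$. So each coordinate projection of $Q\setminus F_\sigma$ has outer $(n-1)$-measure at most $Cr^{n-1}(G/\sigma)^p$. For $n=1$ this is counting measure on a point.

Let $o_i(x')$ be the oscillation of $f$ on the segment of $Q$ in the $i$-th direction that projects to $x'$. We have shown that
$$|\{o_i>4\sigma/c\}|\lesssim r^{n-1}\min\{1,(G/\sigma)^p\}.$$
Since $p>1$, integrating in $\sigma$ shows that the average of $o_i$ is at most $CG$. Passing from $x\in Q$ to $y\in Q$ one coordinate at a time gives (5.4).

**Step 4: conclusion.** Let $B=B(z,r)$ and $c_B=\langle f\rangle_{Q(z,4r)}$. Telescope along the cubes $Q(x,2^{-j}r)\subset Q(z,4r)$ and use (5.4). For a.e. $x\in B$,
$$|f(x)-c_B|\lesssim r(\langle|\nabla f|^p\rangle^\mu_{4LB})^{1/p}+\sum_{j\ge0}2^{-j}r\big(\langle|\nabla f|^p\rangle^\mu_{B(x,2^{-j}Lr)}\big)^{1/p}.$$
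By doubling and Fubini's theorem, for $\rho\le Lr$,
$$\int_B\langle|\nabla f|^p\rangle^\mu_{B(x,\rho)}\,d\mu(x)\lesssim\int_{4LB}|\nabla f|^p\,d\mu.$$
Minkowski's inequality now gives (P) with $\lambda=4L$.

The last assertion of Theorem B follows from (i), (ii) and Theorem A, since $n+sp\le n+p-1$ when $s\le1-1/p$. ∎

### Proof of Corollary C

On a small ball, $d^\alpha$ is comparable to a constant. So $D(w)=D(\omega|_\Omega)\le np$, and it suffices to check (P) for $\omega$. This is classical. By [4, Lemma 7.16], for a.e. $x\in B$,
$$|f(x)-\langle f\rangle_B|\lesssim\int_B\frac{|\nabla f(y)|}{|x-y|^{n-1}}\,dy\lesssim\sum_{j\ge0}2^{-j}r\,\langle\mathbf 1_B|\nabla f|\rangle_{B(x,2^{1-j}r)}.$$
For $\omega\in A_p$, $1\le p<\infty$, averaging over balls of a fixed radius is bounded on $L^p(\omega)$, uniformly in the radius. This gives (P). Now apply Theorems A and B(i). ∎

**Remark.** The second description of the space in [1, 2] also extends. Let $w=d^\alpha\omega$ with $\alpha\ge0$, and suppose that $\omega$ satisfies (D) on all balls of $\mathbb R^n$ with some $D<n+sp$. Then, in the norm of $\widetilde W^{s,p}(w)$, one may replace $[f]_s^p$ by
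$$\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\min(d(x),d(y))^{\alpha+sp}\,dy\,\omega(x)\,dx.$$
Indeed, the part with $|x-y|<\tau d(x)$ is comparable to $[f]_s^p$. On the rest we also have $|x-y|\ge\tau d(y)/2$. Summing over dyadic annuli bounds that part by a multiple of
$$\|f\|^p+\int_\Omega|f(y)|^p\frac{\mu(B_1(y))}{|B_1(y)|}\,dy.$$
This is at most $C(\|f\|^p+E_0(f)^p)$, because $x\in B_1(y)$ implies $y\in B_0(x)$.

## 6. Proof of Theorem D

**Lemma 6.1.** *Let $0<b\le1$ and $\Gamma\ge0$. Let $w(x)=v(|x_1|)$, where $v>0$ is continuous on $(0,\infty)$ and*
$$(T/t)^{bp-1}\lesssim v(T)/v(t)\lesssim(T/t)^\Gamma\qquad(0<t\le T).$$
*Then $\mu(B(x,r))\approx r^nv(|x_1|+r)$, $D(w)\le n+\Gamma$, and $\Theta_p(w)\ge b$.*

*Proof.* Since $bp-1>-1$, the average of $v(|t|)$ over any interval $I$ is comparable to $v(\sup_I|t|)$. This gives the first two assertions. For $I=(T',T)\subset(0,\infty)$ and $g$ absolutely continuous, it also gives
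$$\int_I|g-g(T)|^pv\le|I|^{p-1}\int_I|g'(t)|^p\Big(\int_{T'}^tv\Big)dt\lesssim|I|^p\int_I|g'|^pv.\tag{6.1}$$
The measure $\mu$ is a product, so we may change one coordinate at a time. For a cube $Q$ lying on one side of $\{x_1=0\}$, this yields
$$\int_Q\langle|f-f(x)|^p\rangle^\mu_Q\,d\mu(x)\lesssim\ell(Q)^p\int_Q|\nabla f|^p\,d\mu.\tag{6.2}$$

Fix $0<\theta<b$. Write $\|g\|_T=(\int_0^T|g|^pv)^{1/p}$ and $V(T)=\int_0^Tv$. We claim that, for $\sigma\le r/2$,
$$\|g\|_\sigma\lesssim(\sigma/r)^\theta\big(\|g\|_r+r\|g'\|_r\big).\tag{6.3}$$
Let $T_j=2^j\sigma$ for $0\le j\le l$, where $r/2<T_l\le r$. By (6.1), $\|g-g(T_j)\|_{T_j}\lesssim T_j\|g'\|_r$. Hence, for $j<l$,
$$V(T_j)^{1/p}|g(T_j)-g(T_{j+1})|\lesssim T_j\|g'\|_r,\qquad V(T_l)^{1/p}|g(T_l)|\lesssim\|g\|_r+r\|g'\|_r.$$
Also $(V(\sigma)/V(T_j))^{1/p}\lesssim2^{-jb}\le2^{-j\theta}$. Telescoping gives
$$\|g\|_\sigma\lesssim\sigma\|g'\|_r\sum_{j=0}^l2^{j(1-\theta)}+2^{-l\theta}\big(\|g\|_r+r\|g'\|_r\big),$$
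which proves (6.3).

We now prove (R$_\theta$). By doubling and Fubini's theorem, its left side is at most $C\int_{2B}|f|^p\,d\mu$. So we may assume that $\varepsilon$ is small in terms of $n$.

Put $\rho=\varepsilon r$, and consider the cubes $Q$ of the grid $\rho\mathbb Z^n$ that meet $B$. For $x\in Q$ we have $B(x,\rho)\subset3Q\subset\frac32B$ and $\mu(B(x,\rho))\approx\mu(3Q)$.

By (6.2) applied to $3Q$, the cubes contained in $\{|x_1|\ge\rho\}$ contribute at most $C\rho^p\int_{3B}|\nabla f|^p\,d\mu$ to the left side of (R$_\theta$). The other cubes contribute at most
$$C\int_{\frac32B\cap\{|x_1|<2\rho\}}|f|^p\,d\mu.$$
For $(x_1,x')$ in this region, the segment $\{(t,x'):|t|\le r\}$ lies in $3B$. Apply (6.3) with $\sigma=2\rho$ to $g(t)=f(\pm t,x')$, and integrate in $x'$. This gives (R$_\theta$). ∎

**Proof of Theorem D(i).** We have $\mu(B(x,r))\approx r^n(|x_1|+r)^\gamma$. Since $\Omega$ meets the hyperplane, $D(w)=n+\gamma_+$. If $\gamma<p-1$, then $w\in A_p$, so (P) holds and $\Theta_p(w)=1$. If $\gamma\ge p-1$, Lemma 6.1 with $b=1$ gives $\Theta_p(w)=1$. Theorem A gives the claim. ∎

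**Proof of Theorem D(ii).** Suppose $I_p(w)=(a,b)$ is nonempty. Then $0\le a<b\le1$. If $a<1-1/p$, Theorem B forces $b=1$. So only the listed intervals can occur. By part (i), $|x_1|^{ap}$ realizes $(a,1)$.

Now let $1-1/p\le a<b\le1$. Take $\Omega=\{x_n>0\}$ and $w=v(|x_1|)$, where
$$v(t)=\begin{cases}t^{ap}/\log(e/t),&0<t\le1,\\ t^{bp-1},&t\ge1.\end{cases}$$
Since $ap\ge p-1\ge bp-1$, Lemma 6.1 applies with any $\Gamma>ap$. Thus $\Theta_p(w)\ge b$ and $D(w)\le n+ap$. Shrinking balls centred on $\{x_1=0\}$ show that $D(w)=n+ap$.

Let $B=B(z,r)$ with $z_1=0$. For any $r$, this ball is small if $z_n$ is large enough. Put $f_\delta(x)=\min(1,(x_1)_+/\delta)$. Since $ap\ge p-1$,
$$\int_{\lambda B}|\nabla f_\delta|^p\,d\mu\lesssim(\lambda r)^{n-1}\delta^{1-p}v(\delta)\longrightarrow0\qquad(\delta\to0).$$
Meanwhile $f_\delta\to\mathbf 1_{\{x_1>0\}}$, so (P) fails.

Finally, suppose that (R$_\theta$) holds. Apply it to $f_\delta$ with $r\ge2$ and $\varepsilon=1/r$, and let $\delta\to0$. This gives
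$$r^{n-1}\lesssim r^{-\theta p}\mu(3B)\approx r^{n-1+(b-\theta)p}.$$
Letting $r\to\infty$ shows that $\theta\le b$. Hence $I_p(w)=(a,b)$. The choice $a=1-1/p$, $b=1$ proves the last assertion. ∎
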